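\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\sym{\operatorname{\mathsf{Sym}}}
\def\Qsym{\operatorname{\mathsf{QSym}}}
\def\Nsym{\operatorname{\mathsf{NSym}}}
\def\tp{\operatorname{top}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fS{{\mathfrak S}}

\begin{document}

\title[Schur positivity up to a staircase factor]{Fundamental positivity implies Schur positivity up to a staircase factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative expansion in the fundamental quasi-symmetric functions is the usual first step
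toward Schur positivity, but it does not imply it. We prove that it does imply it after
multiplication by a fixed symmetric function, namely a power of a product of staircase Schur
functions that depends only on the degree. We also determine which symmetric functions are
quotients of Schur positive functions. They are the symmetric quotients of fundamental positive
quasi-symmetric functions, and they are characterized by one inequality on the positive
specializations of Edrei and Thoma.
\end{abstract}

\maketitle

\section{Introduction}

Gessel's fundamental basis $\{F_\alpha\}$ of the algebra $\Qsym$ of quasi-symmetric functions
\cite{Ges} records descent sets. For this reason many symmetric functions arise together with a
nonnegative expansion in that basis, and we call such functions {\it $F$-positive}. Chromatic
symmetric functions \cite{Sta95} and modified Macdonald polynomials \cite{HHL} are examples.
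One usually wants the stronger property of Schur positivity. The two properties differ already in
degree four, since
\begin{equation}\label{eq:small}
F_{31}+F_{13}+F_{211}+F_{112}=s_{31}-s_{22}+s_{211}.
\end{equation}

Several tools have been designed to cross this gap. Dual equivalence \cite{Ass} proves Schur
positivity when the objects being counted carry suitable involutions. The formula of \cite{ELW}
converts any $F$-expansion into a Schur expansion, at the cost of signs. The quasi-Schur basis
\cite{HLMvW} and the dual immaculate basis \cite{BBSSZ} bring features of the Schur functions into
$\Qsym$. Bergeron, S\'anchez-Ortega and Zabrocki \cite{BSZ}, who proved the Pieri rule for the dual
immaculate basis, give positivity problems as a reason for studying it. Our starting point is a
question behind all of this work: how much Schur positivity follows from $F$-positivity alone?

The answer is that all of it follows, up to a universal factor. Let $\delta_m=[m,m-1,\ldots,1]$
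and
\[
\Theta_n=s_{\delta_1}s_{\delta_2}\cdots s_{\delta_n}.
\]

\begin{Theorem}\label{thm:A}
For every $n$ there is an integer $N$ such that $\Theta_n^N f$ is Schur positive for every
$F$-positive symmetric function $f$ of degree at most $n$.
\end{Theorem}

Our second theorem describes all the symmetric functions that some positive factor makes Schur
positive. For $f=\sum_\lambda f_\lambda s_\lambda$ we write $|f|=\sum_\lambda|f_\lambda|s_\lambda$,
and $f(x|y)$ denotes the supersymmetric evaluation recalled in Section~\ref{sec:super}.

\begin{Theorem}\label{thm:B}
For a nonzero symmetric function $f$ of degree at most $n$, the following are equivalent.
\begin{itemize}\itemsep=1mm
\item[\rm(a)] $gf$ is Schur positive for some nonzero Schur positive $g$.
\item[\rm(b)] $gf$ is $F$-positive for some nonzero $F$-positive $g\in\Qsym$.
\item[\rm(c)] There is $\varepsilon>0$ such that $f(x|y)\ge\varepsilon\,|f|(x|y)$ for all finite
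lists $x,y$ of positive real numbers.
\item[\rm(d)] $(\Theta_n|f|)^Nf$ is Schur positive for all large $N$.
\end{itemize}
\end{Theorem}

Thus $F$-positivity and Schur positivity become the same notion once division is allowed. The
method also shows that every graph becomes Schur positive when enough disjoint complete graphs are
added to it (Theorem~\ref{thm:graph}). The factor in Theorem~\ref{thm:A} has to vary with the
degree, since the powers of a single function cannot serve for all $n$
(Proposition~\ref{prop:sharp}). Our proof uses compactness and gives no bound on $N$.

These results are analogues of P\'olya's theorem on positive forms \cite{Pol} and of its extension
by Handelman \cite{Han}, which concern the monomials in finitely many variables. For Schur
polynomials in a fixed number of variables, Fritz \cite{Fri} gave a sufficient condition for (a).
It requires the weight polytope of the negative part of $f$ to lie in the interior of that of the
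positive part, which fails for \eqref{eq:small} in three or more variables. In infinitely many
variables, Debus and Schabert \cite{DS} obtain monomial positivity from a uniform positive lower
bound. The closest work is that of Vershik and Kerov \cite{VK} on the Grothendieck group of the
infinite symmetric group, whose positive cone corresponds to the factor $s_1^N$. That factor is
not enough for Theorem~\ref{thm:A}.

The plan of the proof is as follows. As in \cite{Han} and \cite{BSS}, it suffices to show that $f$
is positive on the extreme states of a certain ordered vector space. A factor $s_1$ forces an
extreme state to behave like an evaluation on the cells in the first $k$ rows and $l$ columns. This
step is essentially the description of semifinite characters due to Vershik and Kerov \cite{VK} and
to Wassermann \cite{Was}. We then show that the remaining cells carry a new state, for a new
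factor. Deleting rows and columns from a staircase leaves a staircase, so the new factor is again
divisible by $s_1$ and the argument can be repeated. A related hierarchy of scales appears in
Rietsch's tropical Edrei theorem \cite{Rie}, which we do not use.

Section~\ref{sec:prelim} contains the background. The reduction from one state to the next is
carried out in Section~\ref{sec:red}, and the two theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:cons} gives consequences and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric and quasi-symmetric functions}

The algebras $\sym\subset\Qsym$ are taken over $\RR$, and their elements need not be homogeneous.
We refer to \cite[Chapter 7]{EC2} and \cite{Ges} for the facts in this subsection.

A partition $\lambda$ is identified with its set of cells $\{(i,j):1\le j\le\lambda_i\}$. We have
$\delta_m=\{(i,j):i+j\le m+1\}$, so every partition of size at most $n$ lies in $\delta_n$. We set
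$\delta_0=\emptyset$ and $\Theta_0=1$. Products and skews of Schur functions are Schur positive. If
$s_\nu$ occurs in $s_\lambda s_\mu$, then $\nu$ contains both $\lambda$ and $\mu$. Moreover $s_\nu$
occurs in $s_1^js_\lambda$ exactly when $\nu\supseteq\lambda$ and $|\nu|=|\lambda|+j$.

For a composition $\alpha\models n$ with set of proper partial sums $D(\alpha)$, the function
$F_\alpha$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ with $i_p<i_{p+1}$
for $p\in D(\alpha)$. Schur functions are $F$-positive, and the product and the coproduct $\Delta$
have nonnegative structure constants in this basis. Complementing the sets $D(\alpha)$ defines an
algebra automorphism $\psi$ of $\Qsym$, which sends $s_\lambda$ to $s_{\lambda'}$. The coefficient of
$F_\alpha$ in a symmetric function $f$ is $\langle f,r_\alpha\rangle$, where $r_\alpha$ is the ribbon
Schur function.

\subsection{Two sets of variables}\label{sec:super}

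Let $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_l)$, where $k,l\ge0$. For $f\in\Qsym$ with
$\Delta f=\sum f'\otimes f''$ put
\[
f(x|y)=\sum f'(x)\,\psi(f'')(y).
\]
This is an algebra homomorphism. Each $F_\alpha(x|y)$ is a sum of products $F_\beta(x)F_{\beta'}(y)$,
so $f(x|y)$ has nonnegative coefficients when $f$ is $F$-positive.

Let $H(k,l)$ be the set of cells $(i,j)$ with $i\le k$ or $j\le l$. We use two properties of the
hook Schur functions of Berele and Regev \cite{BR}.
\begin{itemize}\itemsep=1mm
\item[\rm(H1)] For any total order on the $k+l$ variables, $s_{\lambda/\tau}(x|y)$ is the generating
function of the fillings of $\lambda/\tau$ that weakly increase along rows and columns, with no
$x_i$ repeated in a column and no $y_j$ repeated in a row.
\item[\rm(H2)] We have $s_\lambda(x|y)=0$ unless $\lambda\subseteq H(k,l)$. The polynomials
$s_\lambda(x|y)$ with $\lambda\subseteq H(k,l)$ are linearly independent.
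\end{itemize}
With $(k,l)$ fixed, we cut a partition $\lambda$ into the two partitions
\[
\lambda^\circ=\lambda\cap H(k,l),\qquad \lambda^\bullet=\{(i,j):i,j\ge1,\ (i+k,j+l)\in\lambda\}.
\]
Together they determine $\lambda$.

\begin{Lemma}\label{lem:lead}
We have $s_{\lambda/\tau}(x|y)=0$ unless $\tau\supseteq\lambda^\bullet$, and
$s_{\lambda/\lambda^\bullet}(x|y)=s_{\lambda^\circ}(x|y)$.
\end{Lemma}

\begin{proof}
If $(i,j)\in\lambda^\bullet\setminus\tau$, then $\lambda/\tau$ contains the rectangle with corners
$(i,j)$ and $(i+k,j+l)$. By (H2) this rectangle has no filling, which proves the first claim. Since
$\sym$ is cocommutative,
\[
\sum_\tau s_{\lambda/\tau}(x|y)\,s_\tau=\sum_{\mu\subseteq\lambda^\circ}s_\mu(x|y)\,s_{\lambda/\mu}.
\]
Compare the components of degree $|\lambda^\bullet|$ in $\sym$, and use
$s_{\lambda/\lambda^\circ}=s_{\lambda^\bullet}$.
\end{proof}

\subsection{Positive specializations}

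A {\it positive specialization} is an algebra homomorphism $\rho:\sym\to\RR$ with
$\rho(s_\lambda)\ge0$ for all $\lambda$.

\begin{Theorem} {\rm(Edrei \cite{Edr}, Thoma \cite{Tho})}
The positive specializations are given by
\[
\sum_{j\ge0}\rho(s_j)z^j=e^{cz}\prod_{i\ge1}\frac{1+y_iz}{1-x_iz},
\]
where $c,x_i,y_i\ge0$ and $\sum_i(x_i+y_i)<\infty$.
\end{Theorem}

We say that $\rho$ is {\it finite of type $(k,l)$} if it is the evaluation $f\mapsto f(x|y)$ at lists
of $k$ and $l$ positive numbers. The theorem has two standard consequences.
\begin{itemize}\itemsep=1mm
\item[\rm(T1)] Every positive specialization is a pointwise limit of finite ones.
\item[\rm(T2)] If $\rho$ is not finite, then $\rho(s_\lambda)>0$ for all $\lambda$.
\end{itemize}
For (T1), truncate the product and replace $e^{cz}$ by $(1-cz/M)^{-M}$. For (T2), note that setting
parameters to zero can only decrease $\rho(s_\lambda)$, and that the value is positive if we keep a
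positive $c$, or $|\lambda|$ positive $x_i$, or $|\lambda|$ positive $y_i$.

When a finite $\rho$ is given, $\lambda^\circ$ and $\lambda^\bullet$ refer to its type. When $\rho$ is
not finite we set $\lambda^\circ=\lambda$ and $\lambda^\bullet=\emptyset$. In both cases
\begin{equation}\label{eq:lead}
\rho(s_{\lambda/\tau})=0\ \text{ unless }\tau\supseteq\lambda^\bullet,\qquad\quad
\rho(s_{\lambda/\lambda^\bullet})=\rho(s_{\lambda^\circ})>0.
\end{equation}

\subsection{States}

Our induction introduces one new variable at each step, so we work in a ring
$\Lambda=\sym[t_1^{\pm1},\ldots,t_r^{\pm1}]$ with $r\ge0$. A {\it term} is a basis element
$\gamma s_\lambda$, where $\gamma$ is a Laurent monomial in the $t_i$. The {\it terms of}
$a\in\Lambda$ are those with nonzero coefficient, and $V(a)$ is their span. We write $a\ge0$ if all
the coefficients are nonnegative. We call $a$ $F$-positive if the coefficient of each $\gamma$ is an
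$F$-positive symmetric function.

Let $g,h\ge0$ be nonzero. In the fraction field of $\Lambda$ define
\[
P=\{a/g^N:a\ge0,\ N\ge0\},\qquad I=\bigcup_{N\ge0}g^{-N}V(g^Nh).
\]
The cone $P$ is closed under products. The union defining $I$ is increasing, and $a\in I$ if and
only if $Ch+a$ and $Ch-a$ lie in $P$ for some real $C$.

\begin{Definition}
A {\it state} of $(g,h)$ is a linear map $\varphi:I\to\RR$ that is nonnegative on $I\cap P$ and has
$\varphi(h)=1$.
\end{Definition}

The states form a compact convex set under pointwise convergence. They do not change when $g$ is
multiplied by a positive constant or by a Laurent monomial. The next lemma is standard in the
theory of ordered vector spaces (see \cite{Han,BSS}), and we include its short proof.

\begin{Lemma}\label{lem:states}
\begin{itemize}\itemsep=1mm
\item[\rm(i)] If $f\in V(h)$ and $\varphi(f)>0$ for every state $\varphi$, then $g^Nf\ge0$ for all
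large $N$.
\item[\rm(ii)] If $b$ and $1-b$ lie in $P$, then $bI\subseteq I$, and every extreme state satisfies
$\varphi(ba)=\varphi(bh)\varphi(a)$ for all $a\in I$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). The function $p(a)=\inf\{C\in\RR:Ch-a\in P\}$ is finite and sublinear on $I$. It satisfies
$p(\pm h)=\pm1$, and $p(-a)\le0$ for $a\in I\cap P$. By the Hahn--Banach theorem there is a linear
$\varphi\le p$ with $\varphi(-f)=p(-f)$. This $\varphi$ is a state, so $p(-f)<0$. Hence
$f-\varepsilon h\in P$ for some $\varepsilon>0$, and $f\in P$.

(ii). The inclusion follows from $Ch\pm ba=b(Ch\pm a)+C(1-b)h$. Now $\varphi$ is the sum of the
functionals $a\mapsto\varphi(ba)$ and $a\mapsto\varphi((1-b)a)$, both nonnegative on $I\cap P$. Such a
functional is zero if it vanishes at $h$, and otherwise it is a positive multiple of a state. Since
$\varphi$ is extreme, the first functional is a multiple of $\varphi$. Evaluating at $h$ gives the
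constant.
\end{proof}

\section{The reduction of extreme states}\label{sec:red}

In this section $g$ is the product of $s_1$ and an element $\ge0$, so that $1/s_1\in P$. For
$a\in\sym$ let $\bar a$ be obtained by dividing the component of each degree $d$ by $s_1^d$. The map
$a\mapsto\bar a$ is an algebra homomorphism. The first lemma is a form of the ring theorem of
Vershik and Kerov \cite{VK}.

\begin{Lemma}\label{lem:ring}
For each extreme state $\varphi$ of $(g,h)$ there is a positive specialization $\rho$, with
$\rho(s_1)=1$, such that
\[
\varphi(\bar a\,w)=\rho(a)\varphi(w)\qquad\text{for all }a\in\sym,\ w\in I.
\]
\end{Lemma}

\begin{proof}
Since $s_1^{|\lambda|}-s_\lambda\ge0$, Lemma~\ref{lem:states}(ii) applies to $b=\bar s_\lambda$. By
linearity the formula holds with $\rho(a)=\varphi(\bar ah)$. Taking $w=\bar{a}_1h$ with $a_1\in\sym$
shows that $\rho$ is multiplicative. Finally $\rho(s_\lambda)\ge0$ and $\rho(1)=\rho(s_1)=1$.
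\end{proof}

The second lemma is in substance the classification of semifinite characters in \cite{VK,Was} (see
also \cite{Saf}). We prove it directly in the form that we need.

\begin{Lemma}\label{lem:ideal}
Let $\rho$ be a positive specialization, and let $J$ be an ideal of $\sym$ spanned by Schur
functions. Let $L:J\to\RR$ be linear and nonnegative on the Schur functions in $J$, with
$L(aw)=\rho(a)L(w)$ for $a\in\sym$ and $w\in J$. Suppose $s_\kappa,s_\lambda\in J$.
\begin{itemize}\itemsep=1mm
\item[\rm(i)] If $\kappa^\bullet\subsetneq\lambda^\bullet$, then $L(s_\lambda)=0$.
\item[\rm(ii)] If $\kappa^\bullet=\lambda^\bullet$, then
$\rho(s_{\lambda^\circ})L(s_\kappa)=\rho(s_{\kappa^\circ})L(s_\lambda)$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $\rho$ is not finite, then (i) is vacuous and both sides of (ii) equal $L(s_\kappa s_\lambda)$.
So let $\rho$ have type $(k,l)$. With $x,y$ indeterminates, define the algebra homomorphism
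\[
\Phi:\sym\to\RR[x,y]\otimes\sym,\qquad \Phi(s_\nu)=\sum_\tau s_{\nu/\tau}(x|y)\,s_\tau .
\]
We grade its target by the degree in $\sym$. By Lemma~\ref{lem:lead}, only partitions
$\tau\supseteq\nu^\bullet$ occur in $\Phi(s_\nu)$, and its lowest component is
$s_{\nu^\circ}(x|y)s_{\nu^\bullet}$.

(i). Let $R$ be the rectangle with $k+1$ rows and $l+1$ columns, so that $R^\bullet=[1]$ and
$\rho(s_R)=0$. Put $j=|\lambda^\bullet|-|\kappa^\bullet|\ge1$ and $w=s_R^js_\kappa$. The lowest
component of $\Phi(w)$ is a nonzero multiple of $s_1^js_{\kappa^\bullet}$, and it contains
$s_{\lambda^\bullet}$. Hence some $s_\nu$ occurring in $w$ has $\nu^\bullet\subseteq\lambda^\bullet$.
As $w$ is Schur positive, $s_{\nu^\bullet}$ occurs in $\Phi(w)$, so its degree is at least
$|\lambda^\bullet|$. Therefore $\nu^\bullet=\lambda^\bullet$.

We have $L(w)=\rho(s_R)^jL(s_\kappa)=0$, so $L(s_\nu)=0$. Then $L(s_1^is_\nu)=0$ for all $i$, so
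$L(s_\xi)=0$ whenever $\xi\supseteq\nu$. Every $\xi$ occurring in $s_{\nu^\circ}s_\lambda$ contains
$\nu^\circ\cup\lambda$, which contains $\nu$. Hence $\rho(s_{\nu^\circ})L(s_\lambda)=0$, and the first
factor is positive.

(ii). Put $\mu=\kappa^\bullet=\lambda^\bullet$ and
$w=s_{\lambda^\circ}s_\kappa-s_{\kappa^\circ}s_\lambda=\sum_\nu w_\nu s_\nu$. Every $\nu$ with
$w_\nu\ne0$ contains $\kappa$ or $\lambda$, so $\nu^\bullet\supseteq\mu$. Computing the coefficient of
$s_\mu$ in $\Phi(w)$ in two ways gives
\[
\sum_{\nu^\bullet=\mu}w_\nu\,s_{\nu^\circ}(x|y)
=s_{\lambda^\circ}(x|y)s_{\kappa^\circ}(x|y)-s_{\kappa^\circ}(x|y)s_{\lambda^\circ}(x|y)=0.
\]
By (H2), $w_\nu=0$ whenever $\nu^\bullet=\mu$. Part (i) now gives $L(w)=0$.
\end{proof}

Let $t$ be a new variable and $\Lambda'=\Lambda[t^{\pm1}]$. A positive specialization $\rho$ gives
two linear maps $T=T_\rho$ and $\pi$ from $\Lambda$ to $\Lambda'$, defined by
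\begin{equation}\label{eq:T}
T(\gamma s_\lambda)=\gamma\sum_\tau\rho(s_{\lambda/\tau})\,t^{|\lambda|-|\tau|}s_\tau,\qquad
\pi(\gamma s_\lambda)=\gamma\,\rho(s_{\lambda^\circ})\,t^{|\lambda^\circ|}s_{\lambda^\bullet}.
\end{equation}
The map $T$ is the coproduct followed by a specialization of the first factor, so it is an algebra
homomorphism. We order the terms of $\Lambda'$ by
\[
\gamma t^cs_\tau\prec\gamma t^{c'}s_{\tau'}\quad\text{ if }\quad
\tau\subsetneq\tau'\ \text{ and }\ c+|\tau|=c'+|\tau'|.
\]
Equivalently, $e\prec e'$ if $e'$ is a term of $(s_1/t)^je$ for some $j\ge1$. By \eqref{eq:lead}, for
each term $e$ of $\Lambda$ the element $Te\ge0$ has a least term, and $\pi e$ is the corresponding
summand of $Te$.

\begin{Proposition}\label{prop:red}
Let $g=u_1\cdots u_pv$, where $u_1=s_1$ and all the factors are nonzero and $\ge0$. Let $\varphi$ be
an extreme state of $(g,h)$, let $\rho$ be given by Lemma~\ref{lem:ring}, and put
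\[
g'=\pi(u_1)\cdots\pi(u_p)\,T(v),\qquad h'=T(h).
\]
There is a state $\varphi'$ of $(g',h')$ such that
\begin{itemize}\itemsep=1mm
\item[\rm(i)] $\varphi'(Ta)=\varphi'(\pi a)=\varphi(a)$ for all $a\in V(h)$,
\item[\rm(ii)] $\varphi'$ vanishes on each term of $h'$ that is not minimal among the terms of $h'$.
\end{itemize}
\end{Proposition}

\begin{proof}
For $a\ge0$ in $\Lambda'$, let $U(a)$ be the span of the terms of $(s_1/t)^ja$ for $j\ge0$, and let
$U^+(a)$ be the span of those for $j\ge1$. Since products of terms are $\ge0$,
\begin{equation}\label{eq:U}
U(a)U(b)\subseteq U(ab),\qquad U^+(a)U(b)\subseteq U^+(ab).
\end{equation}
If $a\ge0$ in $\Lambda$ and $b\in V(a)$, then $Tb-\pi b\in U^+(Ta)$. It follows that
\begin{equation}\label{eq:split}
U(Ta)=\pi V(a)+U^+(Ta)=TV(a)+U^+(Ta).
\end{equation}
Write $U_N=U(T(g^Nh))$ and $U_N^+=U^+(T(g^Nh))$.

We claim that there is a linear map $\varphi_N:U_N\to\RR$ that vanishes on $U_N^+$ and satisfies
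\begin{equation}\label{eq:phiN}
\varphi_N(\pi e)=\varphi(e/g^N)\qquad\text{for every term $e$ of }g^Nh.
\end{equation}
Both spaces are spanned by terms, and each $\pi e$ is a positive multiple of a term. So there are
two things to check. First, $\varphi(e/g^N)$ must vanish when $\pi e\in U_N^+$. In that case the term
underlying $\pi e$ lies strictly above the one underlying $\pi e_1$, for another term $e_1$ of $g^Nh$.
Second, when $\pi e$ and $\pi e_1$ are proportional, the prescribed values must be in the same
proportion.

In both situations $e=\gamma s_\lambda$ and $e_1=\gamma s_\kappa$ with $|\kappa|=|\lambda|$. We have
$\kappa^\bullet\subsetneq\lambda^\bullet$ in the first and $\kappa^\bullet=\lambda^\bullet$ in the
second. Let $J$ be the ideal spanned by the $s_\nu$ with $\nu\supseteq\kappa$ or
$\nu\supseteq\lambda$, and set
\[
L(w)=\varphi\bigl(\bar w\,\gamma s_1^{|\lambda|}/g^N\bigr)\qquad(w\in J).
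\]
This is well defined and nonnegative on Schur functions. Indeed, for $w=s_\nu$ the argument of
$\varphi$ lies in $P$, and so does the result of subtracting it from one of $e/g^N$ and $e_1/g^N$.
By Lemma~\ref{lem:ring}, $L$ satisfies the hypotheses of Lemma~\ref{lem:ideal}. The two parts of that
lemma are the two required checks, and the claim follows.

By \eqref{eq:split} and \eqref{eq:phiN}, the map $\varphi_N$ is nonnegative on terms, and
$\varphi_N(Tb)=\varphi(b/g^N)$ for $b\in V(g^Nh)$. By \eqref{eq:U} we have $Tg-g'\in U^+(Tg)$, and
clearly $0\le g'\le Tg$. Take $w\in U_N$ and write $w\equiv Tb$ modulo $U_N^+$, with $b\in V(g^Nh)$.
Then $g'w\equiv T(gb)$ modulo $U_{N+1}^+$, so
\[
\varphi_{N+1}(g'w)=\varphi(gb/g^{N+1})=\varphi_N(w).
\]
Since $V(g'^Nh')\subseteq U_N$, the rule $\varphi'(w/g'^N)=\varphi_N(w)$ defines a state of $(g',h')$.
Properties (i) and (ii) are the case $N=0$ of the construction.
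\end{proof}

We say that a state of $(g,h)$ is {\it confined to $\delta_m$} if it vanishes on every term
$\gamma s_\lambda$ of $h$ with $\lambda\not\subseteq\delta_m$. These states form a closed face of the
set of all states. By the Krein--Milman theorem, such a face is the closed convex hull of the extreme
states that it contains.

\begin{Corollary}\label{cor:stair}
Let $m\ge1$, let $v\ge0$ be nonzero, and let $\varphi$ be an extreme state of $(\Theta_mv,h)$ confined
to $\delta_m$. Apply Proposition~\ref{prop:red} with $u_i=s_{\delta_i}$. Then, for some $m'<m$,
$\varphi'$ is a state of $(\Theta_{m'}Tv,Th)$ confined to $\delta_{m'}$.
\end{Corollary}

\begin{proof}
If $\rho$ has type $(k,l)$, then $k+l\ge1$ because $\rho(s_1)=1$, and
$\delta_i^\bullet=\delta_{\max(i-k-l,0)}$. In this case put $m'=\max(m-k-l,0)$. If $\rho$ is not
finite, put $m'=0$. Then $\pi(s_{\delta_1})\cdots\pi(s_{\delta_m})$ equals $\Theta_{m'}$ times a power
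of $t$ and a positive constant.

Consider a term of $Th$ on which $\varphi'$ is nonzero. It is minimal by (ii), so it is proportional
to $\pi(\gamma s_\lambda)$ for a term $\gamma s_\lambda$ of $h$. By (i),
$\varphi(\gamma s_\lambda)\ne0$. Thus $\lambda\subseteq\delta_m$ and
$\lambda^\bullet\subseteq\delta_{m'}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{From $F$-positivity to an inequality}

We first show that, up to constants, a bounded number of variables accounts for all the values of an
$F$-positive function. Fix $d\ge1$. For nonnegative quantities we write $A\asymp B$ if each is at most
the other times a constant depending only on $d$. For a finite weakly decreasing list $x$ of
nonnegative numbers, let $\tilde x=(\tilde x_1,\ldots,\tilde x_d)$, where
$\tilde x_j=\sum_{i\ge j}x_i$.

\begin{Lemma}\label{lem:few}
If $u\in\Qsym$ is $F$-positive of degree at most $d$, then $u(x|y)\asymp u(\tilde x|\tilde y)$ for all
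finite weakly decreasing lists $x,y$ of nonnegative numbers.
\end{Lemma}

\begin{proof}
We claim that $F_\alpha(x)\asymp\prod_j\tilde x_j^{\alpha_j}$ for $\alpha\models n\le d$. Let
$j(1)\le\cdots\le j(n)$ be the sequence in which each $j$ appears $\alpha_j$ times. The product is the
sum of $x_{i_1}\cdots x_{i_n}$ over all sequences with $i_p\ge j(p)$ for every $p$. The function
$F_\alpha(x)$ is the sum over those for which $i_p-j(p)$ is weakly increasing. This gives one
inequality.

For the other, take any sequence with $i_p\ge j(p)$ and sort it into weakly increasing order, which
preserves these conditions. Then put
\[
i'_p=j(p)+\min_{q\ge p}\bigl(i_q-j(q)\bigr).
\]
The sequence $i'$ contributes to $F_\alpha(x)$, and $i_p-d\le i'_p\le i_p$. Its monomial is at least
as large as the original one, and at most $d!\,(d+1)^d$ sequences lead to the same $i'$. This proves
the claim.

The $j$th tail sum of $\tilde x$ lies between $\tilde x_j$ and $d\tilde x_j$. Applying the claim to
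both $x$ and $\tilde x$ gives $F_\alpha(x)\asymp F_\alpha(\tilde x)$. The lemma follows, since $u(x|y)$
is a nonnegative combination of products $F_\beta(x)F_{\beta'}(y)$.
\end{proof}

\begin{Proposition}\label{prop:ineq}
In Theorem~\ref{thm:B}, condition {\rm(b)} implies condition {\rm(c)}. In particular, if $q\in\sym$ is
$F$-positive and $\rho$ is a positive specialization with $\rho(|q|)>0$, then $\rho(q)>0$.
\end{Proposition}

\begin{proof}
Let $g$ and $u=gf$ be $F$-positive and nonzero, and take $d\ge\max(\deg u,1)$. Suppose first that $x$
and $y$ each consist of $d$ variables.

We claim that $f(x|y)$ and $|f|(x|y)$ have the same Newton polytope. Give the $2d$ variables real
weights that are linearly independent over $\mathbb Q$, and use (H1) with the variables listed by
decreasing weight. If the first $p$ of them include $k$ from $x$ and $l$ from $y$, then in any filling
of $\lambda$ they occupy a subset of $\lambda\cap H(k,l)$. For $|\lambda|\le d$, exactly one filling
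attains equality for every $p$. It is obtained by filling the first remaining row or column at each
step. Its monomial is the unique heaviest monomial of $s_\lambda(x|y)$, and it determines $\lambda$.
Hence the heaviest monomial of $|f|(x|y)$ comes from a single Schur function, and it does not cancel
in $f(x|y)$. Such weights are dense, so the claim follows.

Newton polytopes add under multiplication, so $(g|f|)(x|y)$ and $u(x|y)$ have the same Newton
polytope. At a positive point, every monomial in this polytope is at most the largest of the vertex
monomials. Since $u(x|y)$ has nonnegative coefficients, there is a constant $C$ with
\begin{equation}\label{eq:dom}
(g|f|)(x|y)\le C\,u(x|y)
\end{equation}
at all nonnegative values of the $2d$ variables.

Both $g|f|$ and $u$ are $F$-positive of degree at most $d$. By Lemma~\ref{lem:few}, inequality
\eqref{eq:dom} holds, with a larger constant, for weakly decreasing lists of any length. If $x$ has at
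least $d$ positive entries, then $g(x|y)>0$ and we obtain $|f|(x|y)\le Cf(x|y)$. By symmetry and
continuity this holds for all lists, which is (c). For the last assertion take $g=1$ and use (T1).
\end{proof}

\subsection{The staircase factor}

We need one more property of the maps \eqref{eq:T}. Let $f\in\Lambda$ be $F$-positive, and let $\rho$
range over the finite specializations of a fixed type. The coproduct is positive in the fundamental
basis, so the coefficient of each $\gamma t^cF_\alpha$ in $T_\rho f$ is a polynomial with nonnegative
coefficients in the parameters of $\rho$. This has two consequences, the first of which also uses
(T1).
\begin{itemize}\itemsep=1mm
\item[\rm(F1)] $T_\rho f$ is $F$-positive for every positive specialization $\rho$.
\item[\rm(F2)] If $\rho$ and $\sigma$ are finite of the same type, then $CT_\rho f-T_\sigma f$ is
$F$-positive for large $C$.
\end{itemize}

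\begin{Proposition}\label{prop:A}
Let $\varphi$ be a state of $(\Theta_m,h)$ confined to $\delta_m$, and let $f\in V(h)$ be
$F$-positive. Then $\varphi(f)\ge0$. If $\varphi(f)=0$, then $\varphi$ vanishes on every term of $f$.
\end{Proposition}

\begin{proof}
We use induction on $m$, for all rings $\Lambda$ at once. If $m=0$, only the terms
$\gamma s_\emptyset$ contribute to $\varphi(f)$. Their coefficients are nonnegative, and both
assertions follow.

Let $m\ge1$. It suffices to treat extreme states. This is clear for the first assertion. Once that is
known, the confined states with $\varphi(f)=0$ form a closed face, so the same applies to the second.
Let $\varphi$ be extreme, and take $\rho$, $\varphi'$ and $m'<m$ from Corollary~\ref{cor:stair}, with
$v=1$. By (F1) and induction,
\[
\varphi(f)=\varphi'(T_\rho f)\ge0.
\]

Now suppose that $\varphi(f)=0$ but $\varphi(\gamma s_\lambda)\ne0$ for a term $\gamma s_\lambda$ of
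$f$. Put $e'=\gamma t^{|\lambda^\circ|}s_{\lambda^\bullet}$. By Proposition~\ref{prop:red},
$\varphi'(e')\ne0$ and $e'$ is minimal among the terms of $T_\rho h$. Let $f_\nu$ be the coefficient of
$\gamma s_\nu$ in $f$, and set
\[
q=\sum_{|\nu|=|\lambda|,\ \nu^\bullet=\lambda^\bullet}f_\nu\,s_{\nu^\circ}\ne0.
\]
By minimality, the coefficient of $e'$ in $T_\rho f$ is $\rho(q)$.

Suppose that $\rho$ is not finite. Then $q$ is a homogeneous component of the coefficient of $\gamma$
in $f$, so it is $F$-positive. By (T2) and Proposition~\ref{prop:ineq}, $\rho(q)>0$. Thus $e'$ is a
term of $T_\rho f$. Since $\varphi'(T_\rho f)=0$, induction gives $\varphi'(e')=0$, a contradiction.

Suppose that $\rho$ is finite. By (H2) there is a specialization $\sigma$ of the same type with
$\sigma(q)\ne0$. The elements $T_\sigma h$ and $T_\rho h$ have the same terms. Hence
$T_\sigma f\in V(T_\rho h)$, and the coefficient of $e'$ in $T_\sigma f$ is $\sigma(q)$. By (F1), (F2)
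and induction, $\varphi'$ is nonnegative on both $T_\sigma f$ and $CT_\rho f-T_\sigma f$. These two
values add up to $C\varphi(f)=0$, so $\varphi'(T_\sigma f)=0$. Again induction gives the contradiction
$\varphi'(e')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f\ne0$ be symmetric and $F$-positive, of degree at most $n$. Every state $\varphi$ of
$(\Theta_n,|f|)$ is confined to $\delta_n$. Since $\varphi(|f|)=1$, it does not vanish on all the terms
of $f$, so $\varphi(f)>0$ by Proposition~\ref{prop:A}. By Lemma~\ref{lem:states}(i), $\Theta_n^Nf$ is
Schur positive for all large $N$.

The functions $f$ under consideration form a cone defined by finitely many linear inequalities in a
finite-dimensional space. This cone has finitely many generators, and an exponent that works for all
of them works for the whole cone.
\end{proof}

\subsection{Quotients of Schur positive functions}

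\begin{Proposition}\label{prop:B}
Let $f\in V(h)$. Suppose that $f(x|y)\ge0$ for all positive values of $t_1,\ldots,t_r$ and all finite,
possibly empty, lists $x,y$ of positive numbers. Then $\varphi(f)\ge0$ for every state $\varphi$ of
$(\Theta_mh,h)$ confined to $\delta_m$.
\end{Proposition}

\begin{proof}
We use induction on $m$, and we may assume that $\varphi$ is extreme. If $m\ge1$, then
Corollary~\ref{cor:stair} with $v=h$ gives a state $\varphi'$ of $(\Theta_{m'}Th,Th)$ confined to
$\delta_{m'}$, with $\varphi(f)=\varphi'(Tf)$. If $\rho$ is the evaluation at $(x'|y')$, then
\[
(Tf)(x|y)=f(tx',x\,|\,ty',y).
\]
So $Tf$ satisfies the hypothesis when $\rho$ is finite, and by (T1) it does so for every $\rho$.
Induction gives $\varphi(f)\ge0$.

The case $m=0$ concerns Laurent polynomials, and we argue as in \cite{Han}. Here $g=h$. If $e$ is a
term of $h$ with coefficient $c$, then Lemma~\ref{lem:states}(ii) applies to $b=ce/h$, and it gives
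$\varphi(ea/h)=\varphi(e)\varphi(a)$. Therefore
\begin{equation}\label{eq:mult}
\varphi(e_1)\cdots\varphi(e_p)=\varphi(e_1\cdots e_p/h^{p-1})
\end{equation}
for any terms $e_1,\ldots,e_p$ of $h$.

Let $A$ be the set of Laurent monomials $\gamma=\gamma s_\emptyset$ that are terms of $h$, and let
$A_0=\{\gamma\in A:\varphi(\gamma)>0\}$. Let $v_\gamma\in\ZZ^{r+1}$ be the exponent vector of $\gamma$
followed by a $1$. By \eqref{eq:mult}, a product of numbers $\varphi(\gamma)$ depends only on the sum of
the corresponding vectors $v_\gamma$. It follows that there is a linear form $w$ with
$w(v_\gamma)=\log\varphi(\gamma)$ for $\gamma\in A_0$. It also follows that no nontrivial nonnegative
combination of the $v_\gamma$ with $\gamma\notin A_0$ lies in the span of the remaining ones. Indeed,
such a relation could be taken with integer coefficients, and it would equate a zero product with a
positive one. By Gordan's theorem of the alternative, some linear form $w'$ has $w'(v_\gamma)=0$ for
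$\gamma\in A_0$ and $w'(v_\gamma)>0$ for $\gamma\in A\setminus A_0$. Hence
\[
\varphi(\gamma)=\lim_{M\to\infty}\exp\bigl(w(v_\gamma)-Mw'(v_\gamma)\bigr)\qquad(\gamma\in A).
\]
For each $M$, the numbers on the right are a common positive multiple of the values of the monomials
$\gamma$ at a positive point $(t_1,\ldots,t_r)$. The state $\varphi$ vanishes on all other terms of
$h$. Thus $\varphi(f)$ is a limit of positive multiples of values of $f$ with $x$ and $y$ empty, and it
is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (d) implies (a), and (a) implies (b). By Proposition~\ref{prop:ineq}, (b) implies (c).
Assume (c), and put $h=|f|$. Every state $\varphi$ of $(\Theta_nh,h)$ is confined to $\delta_n$.
Proposition~\ref{prop:B}, applied to $f-\varepsilon h$, gives $\varphi(f)\ge\varepsilon$. Now (d)
follows from Lemma~\ref{lem:states}(i).
\end{proof}

\section{Consequences and examples}\label{sec:cons}

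Theorem~\ref{thm:A} has a dual form in terms of the skewing operator $g^\perp$, the adjoint of
multiplication by $g$.

\begin{Corollary}
Let $g=\Theta_n^N$, with $N$ as in Theorem~\ref{thm:A}. For each partition $\lambda$ of $n+\deg g$
there are rational numbers $c_{\lambda,\alpha}\ge0$ such that
\[
g^\perp s_\lambda=\sum_{\alpha\models n}c_{\lambda,\alpha}\,r_\alpha .
\]
Consequently, if $f=\sum_{\alpha\models n}a_\alpha F_\alpha$ is symmetric, the coefficient of
$s_\lambda$ in $gf$ is $\sum_\alpha c_{\lambda,\alpha}a_\alpha$.
\end{Corollary}

\begin{proof}
Let $f$ be symmetric and homogeneous of degree $n$. By Theorem~\ref{thm:A}, if
$\langle f,r_\alpha\rangle\ge0$ for all $\alpha$, then $\langle f,g^\perp s_\lambda\rangle\ge0$. Apply
Farkas' lemma over $\mathbb Q$.
\end{proof}

In other words, each $g^\perp s_\lambda$ is the commutative image of an element of $\Nsym$ that is
nonnegative in the ribbon basis.

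\begin{Remark}
Positivity in the dual immaculate basis implies Schur positivity with no factor \cite{BBSSZ}, but for
symmetric functions it is a much stronger hypothesis than $F$-positivity. The coefficient of
$\fS^*_\alpha$ in a symmetric $f$ is $\langle f,s_\alpha\rangle$, where $s_\alpha$ is the Jacobi--Trudi
determinant. If $\lambda_2\ge2$, the composition $\alpha=[\lambda_2-1,\lambda_1+1,\lambda_3,\ldots]$ has
$s_\alpha=-s_\lambda$. So a dual immaculate positive symmetric function involves only hook shapes.
\end{Remark}

For a restricted family of functions a smaller factor may be enough. Let $X_G$ be the chromatic
symmetric function of a graph $G$ with $n$ vertices. It is $F$-positive, and its coefficient on
$s_{1^n}$ is the number of acyclic orientations of $G$ \cite{Sta95}. It is multiplicative over
disjoint unions, and $X_{K_i}=i!\,s_{1^i}$. Put $E_m=s_1s_{1^2}\cdots s_{1^m}$.

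\begin{Theorem}\label{thm:graph}
Let $G$ be a graph with $n$ vertices. For all large $N$, the disjoint union of $G$ with $N$ copies of
each of $K_1,\ldots,K_n$ has a Schur positive chromatic symmetric function.
\end{Theorem}

\begin{proof}
Call $f\in\Lambda$ {\it chromatic} if it is a nonnegative combination of elements $\gamma X_H$, where
the graphs $H$ may be empty. We claim that the two conclusions of Proposition~\ref{prop:A} hold for
chromatic $f\in V(h)$ and for each state $\varphi$ of $(E_m,h)$ that vanishes on the terms of $h$ with
more than $m$ rows. The theorem then follows from Lemma~\ref{lem:states}(i), with $m=n$, $f=X_G$ and
$h=|X_G|$.

As before, the case $m=0$ is clear, and for $m\ge1$ we may assume that $\varphi$ is extreme. Let $\rho$
be given by Lemma~\ref{lem:ring}. Suppose first that $\rho$ has type $(k,0)$, and put
$m'=\max(m-k,0)<m$. Proposition~\ref{prop:red}, with $u_i=s_{1^i}$, gives a state of
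$(E_{m'},T_\rho h)$ that vanishes on the terms with more than $m'$ rows. For $\sigma$ of the same type
we have
\[
T_\sigma X_H=\sum_St^{|S|}\sigma(X_{H|_S})\,X_{H-S},
\]
summed over the sets $S$ of vertices of $H$. Hence (F1) and (F2) hold for this type with ``chromatic''
in place of ``$F$-positive'', and the inductive step of Proposition~\ref{prop:A} applies unchanged.

For every other $\rho$ we have $\rho(s_{1^d})>0$ for all $d$. Split $f$, according to $\gamma$ and the
degree, into nonzero pieces $\gamma q$ with $q$ homogeneous of some degree $d$. Each $q$ is $F$-positive
and contains $s_{1^d}$, so $\rho(q)>0$ by Proposition~\ref{prop:ineq}. If $s_\lambda$ occurs in $q$, then
evaluating $\varphi(\gamma qs_\lambda/s_1^d)$ in two ways by Lemma~\ref{lem:ring} gives
\[
\rho(q)\,\varphi(\gamma s_\lambda)=\rho(s_\lambda)\,\varphi(\gamma q).
\]
Taking $\lambda=1^d$ shows that $\varphi(\gamma q)\ge0$. The same identity shows that if
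$\varphi(\gamma q)=0$, then $\varphi$ vanishes on all the terms of $\gamma q$. This proves the claim.
\end{proof}

Chromatic symmetric functions also show that the factor has to depend on the degree.

\begin{Proposition}\label{prop:sharp}
For every nonzero Schur positive $g$ there is a tree $G$ such that $g^NX_G$ is not Schur positive for
any $N$.
\end{Proposition}

\begin{proof}
Passing to the component of highest degree, we may assume that $g$ is homogeneous, say of degree $k$.
For a nonzero homogeneous symmetric function $a$, let $\tp(a)$ be the coefficient of the highest power
of $x_1$, viewed as a symmetric function of the other variables. This operation is multiplicative, and
it lowers the degree unless $a$ is constant. It preserves Schur positivity by Lemma~\ref{lem:lead}. In
particular $\tp^k(g)$ is a positive constant $c$.

Let $G_0$ be the claw, so that $X_{G_0}=s_{31}-s_{22}+5s_{211}+8s_{1111}$. Obtain $G_{i+1}$ from $G_i$ by
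attaching two new leaves to every vertex. The new leaves form the unique largest independent set of
$G_{i+1}$, so $\tp(X_{G_{i+1}})=X_{G_i}$. Hence $\tp^k(g^NX_{G_k})=c^NX_{G_0}$, which is not Schur
positive.
\end{proof}

\begin{Example}
For the function in \eqref{eq:small}, the first staircase is already enough:
\[
s_1(s_{31}-s_{22}+s_{211})=s_{41}+2s_{311}+s_{2111}.
\]
In contrast, consider the power sum $p_3=s_3-s_{21}+s_{111}$. The polynomial
$p_3(x|y)=\sum x_i^3+\sum y_j^3$ has nonnegative coefficients. However, if $x$ consists of $M$ ones and
$y$ is empty, then $p_3(x|y)=M$ while $|p_3|(x|y)\ge\binom M3$. So condition (c) fails, and no nonzero
Schur positive factor makes $p_3$ Schur positive. Thus $F$-positivity cannot be weakened to monomial
positivity in Theorem~\ref{thm:A}, and the uniform $\varepsilon$ cannot be dropped from
Theorem~\ref{thm:B}.
\end{Example}

\end{document}
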